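\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thmSN}{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exam}[equation]{Example}
\numberwithin{equation}{section}

\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\cO{{\mathcal O}}
\newcommand\cL{{\mathcal L}}
\newcommand\cN{{\mathcal N}}
\newcommand\cU{{\mathcal U}}
\newcommand\cI{{\mathcal I}}
\newcommand\cR{{\mathcal R}}
\newcommand\p{\partial}
\newcommand\aut{\operatorname{Aut}}

\begin{document}

\title[Finitely many equations for curves with automorphisms]{The first equations suffice in the Schottky problem for curves with automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 14H42, 14H37; Secondary: 37K10, 14K25}

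\begin{abstract}
Jacobians of curves with a non-trivial automorphism are characterized by two copies of the KP equation and one symmetry equation in the first two KP times. The automorphism may have any order and may act freely. In genus $g$ it is enough to impose the symmetry equation at one point, up to weight $12(g+1)^2$. It is also enough to impose it on the zeros of the theta function along one line, to an order equal to their maximal multiplicity. Curves with an action of a prescribed finite group are characterized as well.
\end{abstract}

\maketitle

\section{Introduction}

The Schottky problem for curves with automorphisms asks which irreducible principally polarized abelian varieties (p.p.a.v.) are Jacobians of curves with a non-trivial automorphism. G\'omez Gonz\'alez, Mu\~noz Porras, Plaza Mart\'{\i}n, Recillas and Rodr\'{\i}guez (\cite{GMPRR}, see also \cite{GMPR}) answered it with two infinite systems of equations in infinitely many unknowns. Their condition a) is a multicomponent KP hierarchy. Their condition b) is a bilinear identity which expresses a symmetry of the $\tau$-function in all the times. They left open whether the first equations of these systems suffice, as the KP equation does for Jacobians by Shiota's proof of the Novikov conjecture (\cite{Sh}).

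The closest result in this direction is due to Krichever (\cite{K4}). He characterized by finitely many functional equations the Jacobians of curves with an \emph{involution having a fixed point}. His conditions require a certain intersection with the theta divisor to be reduced, and he raised the question of unramified covers. In this paper we treat all automorphisms, we drop the reducedness requirement, and we reach a finite system of scalar equations.

Let $X=\C^g/(\Z^g+\Omega\Z^g)$ be a p.p.a.v., with Riemann theta function $\theta$ and theta divisor $\Theta$. We call $(U,V)\in\C^g\times\C^g$ a \emph{KP pair} if $U\neq0$ and there exist $W\in\C^g$ and $c\in\C$ such that
\begin{equation}\label{eq:KP}
\left(\p_U^4+3\p_V^2-4\p_U\p_W+c\right)\theta(\xi+v)\theta(\xi-v)\big|_{v=0}=0
\end{equation}
for all $\xi$, the derivatives acting on $v$. This is the KP equation. By the addition formula it amounts to $2^g$ polynomial equations in $U,V,W,c$.

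Given two KP pairs $(U,V)$, $(U',V')$ and two points $\xi_0,\xi_1\in\C^g$, put
$$
\theta_0(x,y)=\theta(\xi_0+xU+yV),\qquad
\theta_1(x,y)=\theta(\xi_1+xU'+yV').
$$
We consider three forms of the symmetry condition.
\begin{enumerate}
\item[(b$_1$)] $\p_x^3\log\theta_0=\p_x^3\log\theta_1$.
\item[(b$_2$)] $\theta(\xi_0)\theta(\xi_1)\neq0$, and
$$
\p_U^a\p_V^b\log\theta(\xi_0)=\p_{U'}^a\p_{V'}^b\log\theta(\xi_1)
$$
for $a\geq3$, $b\geq0$ and $a+2b\leq12(g+1)^2$.
\item[(b$_3$)] For some $\mu\geq1$, the zeros of $\theta_0(x,0)$ have multiplicity at most $\mu$, and $\theta_0$ and $\theta_1$ generate the same ideal sheaf modulo $y^{\mu+1}$.
\end{enumerate}
For $\mu=1$ the last condition says that $\theta_0$ and $\theta_1$ have the same simple zeros in $x$ at $y=0$, with the same velocities.

\begin{thmSN}[Characterization]
Let $X$ be an irreducible p.p.a.v. of dimension $g>1$, and let {\rm(b)} be any one of {\rm(b$_1$)}, {\rm(b$_2$)}, {\rm(b$_3$)}. The following conditions are equivalent.
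\begin{enumerate}
\item $X$ is the Jacobian of a smooth curve with a non-trivial automorphism.
\item There exist $U,V,U',V',\xi_0,\xi_1\in\C^g$ such that
\begin{enumerate}
\item[a)] $(U,V)$ and $(U',V')$ are distinct KP pairs, which are not opposite unless $V=0$, and
\item[b)] condition {\rm(b)} holds.
\end{enumerate}
\end{enumerate}
\end{thmSN}

Opposite pairs must be excluded because $\theta$ is even. Equation (b$_1$) is what the symmetry of \cite{GMPRR} gives when all times but two are set to zero and the quadratic forms are eliminated. Thus the theorem settles the problem posed there. Automorphisms of a given order with a fixed point, and actions of a given finite group, are characterized in Theorems~\ref{thm:ram} and~\ref{thm:group}.

The proof rests on two comparison theorems for pairs of curves, established in \S3 and \S4. That a curve can be recovered from the whole function $\p_x^2\log\theta_0$ is implicit in \cite{K3,KS}; the issue here is how little of this function is needed. In \S3 we show that (b$_2$) prevents a line bundle on the product of the two curves from separating certain jets. A vanishing theorem then produces a correspondence, which turns out to be a graph. This use of vanishing is modelled on the theory of Seshadri constants (\cite[Ch.~5]{L}). In \S4 we follow Krichever's strategy (\cite{K4}) of comparing wave functions order by order through their poles. The new ingredient there is the analysis of multiple zeros.

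As a bound for comparing two curves, the exponent $\mu+1$ in (b$_3$) is optimal for every $\mu$. If all the KP times are used, the exact weight needed to compare two curves is $4g+2$ (Theorem~\ref{thm:all} and Example~\ref{ex:kdv}). With two times the weight must grow at least linearly in $g$; we do not know whether our quadratic bound can be made linear.

\section{Preliminary results}

Curves called $C$ or $C'$ are smooth, connected and projective over $\C$, of genus $g>1$.

\subsection{KP pairs and Abel maps}

By an \emph{Abel map} we mean a morphism $\alpha\colon C\to X$ which induces an isomorphism of p.p.a.v. $J(C)\simeq X$. If $\alpha$ is an Abel map, so is $-\alpha$.

\begin{thm}[Krichever, Shiota]\label{thm:shiota}
Let $X$ be an irreducible p.p.a.v. of dimension $g>1$. Then $(U,V)$ is a KP pair if and only if there exist an Abel map $\alpha\colon C\to X$, a point $P\in C$ and a local coordinate $z$ at $P$ such that
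$$\alpha=zU+\tfrac12z^2V+O(z^3).$$
\end{thm}

The ``if'' part is in \cite{K1}. The converse is Shiota's theorem, in the form in which it is proved in \cite{Sh} and \cite{AD}: the given vectors $U,V$ are prolonged to a solution of the whole hierarchy, and the vectors of such a solution are the Taylor coefficients of an Abel map (see also \cite[\S6]{GMPRR}).

Let $\aut(X)$ be the group of automorphisms of the abelian variety $X$ which preserve the polarization. By Torelli's theorem (\cite[Theorem~12.1]{Mi}), the homomorphism $\sigma\mapsto\sigma_*$ embeds $\aut(C)$ in $\aut(J(C))$, every element of the latter group has the form $\pm\sigma_*$, and $-1$ lies in the image exactly when $C$ is hyperelliptic. For each $\rho\in\aut(X)$ there exist a half period $\varepsilon_\rho$ and a polynomial $q$ of degree at most $2$ such that
\begin{equation}\label{eq:transf}
\theta(\rho v+\varepsilon_\rho)=e^{q(v)}\theta(v).
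\end{equation}

\subsection{$\tau$-functions and wave operators}

A \emph{datum} $(C,P,z,\alpha,\xi)$ consists of an Abel map $\alpha\colon C\to X$ with $\alpha(P)=0$, a local coordinate $z$ at $P$, and a point $\xi\in\C^g$. Write $k=1/z$, $\alpha=\sum a_nz^n/n$ and $(U,V)=(a_1,a_2)$. Let $\cL$ be the line bundle of degree $g$ of which $\theta(\xi-\alpha(\cdot))$ is a section, and let
$$A=H^0(C-P,\cO_C)\subset\C((z)).$$

The $\tau$-function of the datum is $\tau(t)=e^{Q(t)}\theta(\xi+\sum t_na_n)$, where $Q$ is the quadratic form which makes it a solution of the KP hierarchy. We give $t_n$ weight $n$ and $z$ weight $1$. We put $x=t_1$ and $y=t_2$; times which are not displayed are zero.

With $\p=\p_x$, we identify a pseudodifferential operator $\sum r_j\p^{-j}$ with its symbol $\sum r_jz^j$. Composition then respects weights. The wave operator $M$ has the symbol
$$
M=\frac{\tau(t_1-z,\,t_2-z^2/2,\,\dots)}{\tau(t)}=1+\sum_{j\geq1}w_jz^j .
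$$
Put $L=M\p M^{-1}$ and $u=2\p_x^2\log\tau$. The Baker--Akhiezer function at $y=0$ is $\psi=M(x,k)e^{xk}$. We will use the following standard facts (\cite{K1}, \cite{DJKM}, \cite[\S\S5--9]{SW}).

\begin{enumerate}
\item[(F1)] One has $L=\p+\frac12u\p^{-1}+\cdots$ and
$$\p_yM=(\p^2+u)M-M\p^2,\qquad \p_yL=[\p^2+u,L].$$
The coefficients of $L$ are polynomials in the derivatives of order at least $2$ of $\log\tau$.
\item[(F2)] For $a=a(k)\in A$, the operator $a(L)$ is differential.
\item[(F3)] Suppose $\theta(\xi)\neq0$ and put $\psi_j=\p_x^j\psi|_{x=0}=k^j+\cdots$. In a suitable trivialization of $\cL$ at $P$, the series $\psi_0,\dots,\psi_n$ form a basis of $H^0(\cL(nP))$ for every $n\geq0$. Hence the $\psi_j$ span the point $\cU=H^0(C-P,\cL)$ of the Sato Grassmannian. Its Pl\"ucker coordinates are the coefficients of the expansion of $\tau$ in Schur functions.
\item[(F4)] At any point, the term of lowest weight in the Taylor expansion of $\tau$ is a non-zero multiple of a Schur function, and so contains a pure power of $x$.
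\end{enumerate}

By (F4), $\Theta$ contains no line with direction $U$. By compactness, the zeros of $\tau(x,0)$ therefore have bounded multiplicity. At a zero of multiplicity $m$, (F4) also gives:
\begin{equation}\label{eq:poles}
w_j\text{ has a pole of order }\leq\min(j,m),\qquad \operatorname{Res}w_1=-m .
\end{equation}

Objects attached to a second datum, of the same genus, will carry a prime.

\begin{defn}
An \emph{osculating isomorphism} between two data is an isomorphism $\varphi\colon C\to C'$ with $\varphi(P)=P'$ and $z'\circ\varphi=z+O(z^3)$. The data are \emph{equivalent} if there is such a $\varphi$ with $\varphi^*\cL'\simeq\cL$.
\end{defn}

An osculating isomorphism induces an isomorphism of p.p.a.v. $\rho\colon X\to X'$ with $\rho\alpha=\alpha'\varphi$. Hence
\begin{equation}\label{eq:rho}
(\rho U,\rho V)=(U',V').
\end{equation}
The condition $\varphi^*\cL'\simeq\cL$ means that $\rho(\Theta+\xi)=\Theta'+\xi'$. It implies that $u'-u$ is constant. Since $\rho\Theta$ and $\Theta'$ are symmetric, it also implies that
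\begin{equation}\label{eq:half}
\xi'-\rho\xi\ \text{ is a half period.}
\end{equation}

\section{Comparison of two curves by finitely many equations}

The main result of this section is the following.

\begin{thm}\label{thm:jets}
Consider two data of genus $g$ with $\tau(0)\tau'(0)\neq0$, and let $N=12(g+1)^2$. Suppose that $\p_x^a\p_y^b\log(\tau'/\tau)$ vanishes at the origin whenever $a\geq3$ and $a+2b\leq N$. Then there is an osculating isomorphism between the data.
\end{thm}

\subsection{The transition operator}

Let
$$S=M^{-1}M'=\sum s_{i,b,j}\,x^iy^bz^j=1+O(z).$$

\begin{lem}\label{lem:S}
Under the hypotheses of Theorem~\ref{thm:jets}, $s_{i,b,j}=0$ whenever $i>j$ and $i+2b+j\leq N$.
\end{lem}

\begin{proof}
By hypothesis, $u'-u$ is the sum of a series $\phi=\sum\phi_cy^c$ and of terms of weight at least $N-1$. By (F1), $\p_yS=[\p^2,S]+M^{-1}(u'-u)M'$. On symbols this gives
$$\p_yS\equiv(2k\p_x+\p_x^2+\phi)S$$
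modulo terms of weight at least $N-1$.

We use induction on $j$, the case $j=0$ being clear. For $i>j\geq1$ and $i+2b+j\leq N$, the coefficient of $x^{i-1}y^bz^{j-1}$ yields
$$
2i\,s_{i,b,j}=(b+1)s_{i-1,b+1,j-1}-i(i+1)s_{i+1,b,j-1}-\sum_c\phi_c\,s_{i-1,b-c,j-1}.
$$
Every term on the right vanishes by the induction hypothesis.
\end{proof}

Now set $y=0$. Operators with coefficients in $\C[[x]]$ act on $\C((z))$ on the right, by $f\cdot R=(f(\p)\circ R)|_{x=0}$. Since $k^j\cdot M=\psi_j$, we have $\cU=\C[k]\cdot M$. Therefore
\begin{equation}\label{eq:US}
\cU\cdot S=\cU',\qquad\text{where}\quad f\cdot S=\sum_{i,j}s_{i,0,j}\,z^j\p_k^if .
\end{equation}

\subsection{Correspondences}

Let $Y=C\times C'$ and $o=(P,P')$. Put $F=\{P\}\times C'$, $F'=C\times\{P'\}$ and $H=F+F'$. Let $\pi\colon\widetilde Y\to Y$ be the blow-up of $o$ and of the next two infinitely near points on the germ $z'=z$. Let $E_1,E_2,E_3$ be the total transforms of the three exceptional curves, and let $E=E_1+E_2+E_3$. Omitting $\pi^*$ from the notation, we have
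$$H^2=2,\qquad H\cdot E=0,\qquad E^2=-3,\qquad K_{\widetilde Y}\equiv(2g-2)H+E .$$

The order of vanishing along $E_3$ is the valuation $v$ which is monomial in $z$ and $z'-z$, with
$$v(z)=1,\qquad v(z'-z)=3.$$
If a curve $Z\subset Y$ has strict transform $\widetilde Z$ and multiplicities $m_1\geq m_2\geq m_3$ at the three centres, then $v(Z)=m_1+m_2+m_3=\widetilde Z\cdot E$. Finally, put $B=3H-2E$, so that $B^2=6$.

We call a closed algebraic subset $Z\subset Y$ \emph{adapted} if it meets $F\cup F'$ at most in $o$, and $|z'-z|=O(|z|^3)$ on $Z$ near $o$. Components and transposes of adapted sets are adapted. So are composites, in the sense of relations: if $(p,p')\in Z$ and $p$ tends to $P$, then $p'$ tends to $P'$ by compactness.

\begin{lem}\label{lem:beta}
Let $Z\subset Y$ be an irreducible curve which is not a fibre of either projection. Put $h=H\cdot Z$ and $\beta=B\cdot\widetilde Z$. Then $\beta=0$ if $Z$ is adapted, and $\beta\geq2$ otherwise. Moreover,
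$$h\leq4g+2+2\beta .$$
\end{lem}

\begin{proof}
Let $d=Z\cdot F$, $d'=Z\cdot F'$ and $v=v(Z)$. Since $m_1\leq\min(d,d')$, both summands in
$$\beta=3|d-d'|+2\big(3\min(d,d')-v\big)$$
are non-negative. Hence $\beta=0$ or $\beta\geq2$.

If $\beta=0$, then $d=d'=m_1$ and $v=3d$. Thus $Z$ meets $F$ and $F'$ only at $o$, and its Weierstrass polynomial in $w=z'-z$ is
$$w^d+\sum_{i\geq1}c_i(z)w^{d-i},\qquad c_i=O(z^{3i}).$$
So $Z$ is adapted. Conversely, if $Z$ is adapted, its Weierstrass polynomial has this form, and so $v=3d$. By symmetry $v=3d'$, and $\beta=0$.

Apply adjunction to $\widetilde Z$, and Hurwitz's formula to the two projections of its normalization. We obtain
$$Z^2+(2g-2)h-\sum m_i(m_i-1)\ \geq\ (2g-2)\max(d,d')\ \geq\ (g-1)h .$$
The Hodge index theorem gives $Z^2\leq h^2/2$, and $\sum m_i^2\geq v^2/3$. Hence $v^2/3-v\leq h^2/2+(g-1)h$. Substituting $v=(3h-\beta)/2$, we find
$$\frac{h^2}4-\frac{h\beta}2+\frac{\beta^2}{12}+\frac\beta2\ \leq\ \Big(g+\frac12\Big)h ,$$
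which implies the last assertion.
\end{proof}

\begin{lem}\label{lem:graph}
An adapted irreducible curve $Z\subset Y$ is the graph of an osculating isomorphism.
\end{lem}

\begin{proof}
The divisor $B$ has degree at least $1$ on the strict transform of a fibre, and degrees $0,0,2$ on the three irreducible exceptional curves. By Lemma~\ref{lem:beta} it is nef, and it is big because $B^2>0$. So it is numerically the sum of an ample and an effective $\mathbb Q$-divisor. Every curve orthogonal to $B$ lies in the support of the latter. Hence there are only finitely many adapted irreducible curves.

Suppose first that the two data coincide. We claim that $Z$ is the diagonal. Otherwise $Z$ has a Puiseux branch
$$z'=f(z)=z+cz^r+\cdots,\qquad c\neq0,\quad r\geq3 .$$
The $n$-th iterate of $f$ is the convergent Puiseux series $z+ncz^r+\cdots$. It is a branch of the $n$-fold composite of $Z$, and hence of an adapted irreducible curve. These iterates are pairwise distinct, while finitely many curves have only finitely many Puiseux branches at $o$. This proves the claim.

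In general, consider the set of pairs of points of $C$ which correspond under $Z$ to a common point of $C'$. It is adapted, so by the claim it is the diagonal up to finitely many points. Thus $Z\to C'$ has degree $1$, and likewise $Z\to C$. Hence $Z$ is the graph of an isomorphism, which is osculating because $Z$ is adapted.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:jets}}

Define integers $\ell$ and $n$ by
$$2\ell+1=(2g+1)(2g+3),\qquad n=3\ell-1 .$$
Then $2n+1=12g^2+24g+5\leq N$. Consider on $Y$ the line bundle
$$\cN=\cL(nP)\boxtimes\big(K_{C'}\otimes\cL'^{-1}\big)\big((n+2)P'\big)\ \equiv\ (g+n)H$$
and the ideal $\cI=\pi_*\cO(-2\ell E)$, which has finite colength. Since $E_3$ has multiplicity $3$ in $E$, the elements of $\cI_o$ satisfy $v\geq6\ell=2n+2$.

\smallskip
\emph{Step 1: $H^1(Y,\cN\otimes\cI)\neq0$.} The trivializations of (F3) and the form $dk'$ identify the completed stalk of $\cN$ at $o$ with $(zz')^{-n}\C[[z,z']]$. On this space define
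$$
\Lambda(G)=\text{the coefficient of $z$ in }\ \sum_{i,j}s_{i,0,j}\,z^j\,(\p_k^iG)\big|_{z'=z}\ ,
$$
where $\p_k=-z^2\p_z$ acts with $z'$ fixed. The term of index $(i,j)$ is $O(z^{i+j-2n})$, so only the terms with $i+j\leq2n+1$ contribute. By Lemma~\ref{lem:S}, all of these have $j\geq i$.

The operator $\p_k$ lowers $v$ by at most $1$. Hence $z^j\p_k^i$ does not lower $v$ when $j\geq i$. It follows that $\Lambda(G)=0$ if $v(G)\geq2$, and in particular $\Lambda$ vanishes on $\cN\otimes\cI$. On the other hand, $\Lambda(z)=1$.

The global sections of $\cN$ are spanned by products $w(z)f(z')$, where $w\in\cU$ and $f\,dk'$ is a section of $K_{C'}\otimes\cL'^{-1}$ on $C'-P'$. By \eqref{eq:US} we have $w\cdot S\in\cU'$. Thus $\Lambda(wf)$ is, up to sign, the residue at $P'$ of a differential on $C'$ with no other pole, and it vanishes. Therefore $H^0(\cN)\to\cN/\cI\cN$ is not surjective, which proves Step~1.

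\smallskip
\emph{Step 2.} Suppose that there is no osculating isomorphism. By Lemma~\ref{lem:graph} there is no adapted curve. By Lemma~\ref{lem:beta}, every irreducible curve of $Y$ other than a fibre has $\beta\geq2$, and hence $h\leq(2g+3)\beta$. So the divisor
$$D=(2g+3)B-H$$
has non-negative degree on its strict transform. The same holds for the strict transforms of fibres and for the exceptional curves. Since $D^2=24g^2+48g+20$, the divisor $D$ is nef and big. Now
$$
\pi^*\cN-2\ell E-K_{\widetilde Y}\ \equiv\ (3\ell-g+1)H-(2\ell+1)E\ =\ \big(g+\tfrac12\big)D .
$$
The Kawamata--Viehweg theorem (\cite[Theorem~4.3.1]{L}) says that the sum of the canonical divisor and a nef and big divisor has no higher cohomology. So $H^1(\widetilde Y,\pi^*\cN(-2\ell E))=0$. By the Leray spectral sequence this group contains $H^1(Y,\cN\otimes\cI)$, which contradicts Step~1. \qed

\subsection{The exact bound when all the times are used}

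The next result is not needed in \S5. It shows where the symmetry of \cite{GMPRR} can be truncated if the higher times are kept. Here $z$ and $z'$ may be formal parameters. The proof recovers the equations of a curve from truncated expansions of sections, a method familiar in computational work (see for instance \cite{BCPS}).

\begin{thm}\label{thm:all}
Consider two data of genus $g$ with $\tau(0)\tau'(0)\neq0$. If $\log(\tau'/\tau)$ is an affine function of $t$ modulo terms of weight greater than $4g+2$, then the data are equivalent.
\end{thm}

\begin{proof}
The affine function multiplies $\psi'$ by a series in $1+z\C[[z]]$, which we absorb into the trivialization of $\cL'$. Then $\psi'_j=\psi_j(1+O(z^{4g+3}))$.

Let $n=g+2$. By (F3), $(\psi_0:\dots:\psi_n)$ embeds $C$ in $\mathbb P^n$ by a complete linear system of degree $2g+2$. Such a curve is cut out by quadrics (\cite{SD}). Embed $C'$ in the same way. A quadric $q$ containing $C$ involves neither $\psi_n^2$ nor $\psi_n\psi_{n-1}$, as one sees from the orders of the poles. Hence
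$$q(\psi'_0,\dots,\psi'_n)=O(z^{4g+3-(2n-2)})=O(z^{2g+1}).$$
This is a section of $\cL'^2(-(2g+1)P')$, which has degree $-1$, so it is zero. Thus the two embedded curves coincide. Both $P$ and $P'$ are the point $(0:\dots:0:1)$, so $\cL\simeq\cL'$. The two expansions of $\psi_{n-1}/\psi_n$ show that $z'=z+O(z^{4g+4})$.
\end{proof}

\begin{exam}\label{ex:kdv}
Weight $4g+1$ is not enough, either in Theorem~\ref{thm:all} or in Theorem~\ref{thm:jets}.

Let $f$ and $h$ be monic polynomials of degrees $g$ and $g+1$, with $fh$ squarefree. Take the curve $w^2=f(\lambda)h(\lambda)$, with $P=\infty$ and $\lambda=k^2$. Let $\cL$ be given by the $g$ points $f=w=0$. Then, up to the choice of trivialization,
$$\cU=\C[\lambda]\oplus\C[\lambda]\sqrt{h/f}.$$
Choose $f_0,h_0$ with $hf_0-h_0f=1$, $\deg f_0<g$ and $\deg h_0\leq g$. Form a second datum from $f_1=f+\epsilon f_0$ and $h_1=h+\epsilon h_0$, with $\epsilon$ general. Since $h/f-h_1/f_1=\epsilon/(ff_1)$, we have
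$$\sqrt{h_1/f_1}=\sqrt{h/f}\,\big(1+O(z^{4g+2})\big).$$
So the Pl\"ucker coordinates of $\cU$ and $\cU'$ agree up to weight $4g+1$.

An osculating isomorphism would give $(f_1h_1)(\lambda)=(fh)(\lambda+c)$, and the second coefficients show that $c$ would be linear in $\epsilon$. This is impossible for general $\epsilon$, because $f_1h_1$ has degree $1$ or $2$ in $\epsilon$.
\end{exam}

\section{Comparison of two curves along a line}

\begin{thm}\label{thm:line}
Consider two data and an integer $\mu\geq1$. Suppose that the zeros of $\tau(x,0)$ have multiplicity at most $\mu$, and that $\tau(x,y)$ and $\tau'(x,y)$ generate the same ideal sheaf modulo $y^{\mu+1}$. Then the data are equivalent.
\end{thm}

Let $\cR$ be the differential $\C$-algebra of functions of $x$ generated by the partial derivatives of order at least $2$ of $\log\tau$ and $\log\tau'$, restricted to the $x$-axis.

\begin{lem}\label{lem:liouville}
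An entire function $f\in\cR$ is constant.
\end{lem}

\begin{proof}
The function $f$ is the restriction, to a line with direction $(U,U')$, of a function $\Phi$ on $X\times X'$ which is holomorphic outside $\Theta\times X'\cup X\times\Theta'$. This divisor contains no line with that direction. So every point $\zeta\in X\times X'$ is the centre of a circle $\zeta+x(U,U')$, $|x|=r$, which avoids the divisor. The function $\Phi$ is uniformly bounded on the circles of the same radius with centre near $\zeta$. By the compactness of $X\times X'$ and the maximum principle, $f$ is bounded.
\end{proof}

We will \emph{renormalize} the second datum, replacing $\psi'(x,k)$ by $c(k)\psi'(x,\kappa(k))$ for formal series $c=1+O(z)$ and $\kappa=k+O(z)$. This changes the trivialization of $\cL'$, and changes the parameter $z'$ by $O(z'^3)$. It replaces $L'$ by a series $L'+c_1L'^{-1}+c_2L'^{-2}+\cdots$ with arbitrary constant coefficients. Properties (F2), (F3) and \eqref{eq:poles} are preserved, and so is the equation $\p_yL'=[\p^2+u',L']$.

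\subsection{Multiple zeros}

The set $I$ in the following proof is the Maya diagram of a partition. The description of multiple zeros of $\tau$-functions by partitions goes back to \cite{SW} and \cite{W}.

\begin{lem}\label{lem:local}
Set $y=0$, and suppose that $\tau$ and $\tau'$ vanish to the same order $m\geq1$ at $x=x_0$. Suppose that, after a renormalization,
$$T:=M'M^{-1}=1+b(x)\p^{-s}+\cdots\qquad\text{with } s\geq m+2 .$$
Then $b$ is holomorphic at $x_0$.
\end{lem}

\begin{proof}
Write $x$ for $x-x_0$, expand all coefficients in $\C((x))$, and put $\nu=x\p$. A homogeneous operator of weight $e$ can be written uniquely as $x^er(\nu)$ with $r\in\C((\nu^{-1}))$. Its order is the degree of $r$, and it is differential exactly when $r$ is a polynomial. With $(\nu)_n=\nu(\nu-1)\cdots(\nu-n+1)$, we have
$$
r(\nu)x^e=x^er(\nu+e),\qquad \p^n=x^{-n}(\nu)_n,\qquad
x^{-j}\p^{-j}=\frac1{(\nu+1)\cdots(\nu+j)} .
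$$
By \eqref{eq:poles}, $M$ and $M'$ have only components of weight $e\geq0$, and for each of them $r$ is a rational function. The same then holds for $T$. The component of weight $0$ of $M$ is a function $w(\nu)=1-m/\nu+\cdots$ whose poles are simple and are negative integers $p_1,\dots,p_l$.

For $n\geq2g$, Riemann--Roch provides an element $k^n+O(k^{2g-1})$ of $A$. By (F2), the components of $L^n$ of weight less than $1-2g$ are therefore differential operators. The same is true of $L'^n$.

The component of $L^n$ of weight $-n$ is $x^{-n}d_n(\nu)$, where
$$d_n(\nu)=(\nu)_n\,w(\nu-n)/w(\nu).$$
This is a polynomial for all large $n$. Hence the zeros $h_1,\dots,h_l$ of $w$ are distinct non-negative integers. The expansion of $w$ at infinity gives $\sum(h_i-p_i)=m$, so
\begin{equation}\label{eq:hook}
l^2\leq m,\qquad \max h_i-\min p_i\leq m .
\end{equation}
Let $I=(\Z_{\geq0}\setminus\{h_1,\dots,h_l\})\cup\{p_1,\dots,p_l\}$. For large $n$ the zeros of $d_n$ are simple, and they form the set $I\setminus(I+n)$.

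A non-zero rational function which is $O(\nu^{-s})$ at infinity has at least $s$ poles, counted with multiplicity. The component of weight $0$ of $T-1$ is $w'/w-1$. It is $O(\nu^{-s})$, and it has at most $l+l'\leq2\sqrt m\leq m+1$ poles. So it is zero, and $w'=w$.

Suppose that $b$ has a pole. Then the lowest component of $T-1$ is $x^er(\nu)$, with $0<e<s$ and $0\neq r=O(\nu^{-s})$. Take $n$ large and compare the components of weight $e-n$ in $L'^nT=TL^n$. We find that
$$r(\nu-n)\,d_n(\nu)-d_n(\nu+e)\,r(\nu)$$
is a polynomial. For large $n$ the two terms have no common pole, so each is a polynomial. It follows that the poles of $r$ are simple, and are integers $\nu$ with $\nu\notin I$ and $\nu+e\in I$.

The set $I$ is bounded below and contains all large integers. So the number of such $\nu$ is $e+c$, where
$$c=\#\{\nu\in I:\ \nu+e\notin I\}.$$
Thus $s\leq e+c$, and in particular $c>0$. The integers counted by $c$ satisfy $\min p_i\leq\nu\leq\max h_i-e$. By \eqref{eq:hook} we get $e+c\leq m+1<s$, a contradiction.
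\end{proof}

\subsection{Proof of Theorem~\ref{thm:line}}

By \eqref{eq:rho}, equivalence is unaffected by a common translation of $x$. So we may assume $\tau(0)\tau'(0)\neq0$. For $j\leq\mu$ the function $\p_y^j(u'-u)|_{y=0}\in\cR$ is entire by hypothesis, and hence constant by Lemma~\ref{lem:liouville}. So $\Delta=L'-L$ satisfies
$$\p_y\Delta\equiv[\p^2+u,\Delta]\pmod{y^{\mu+1}},$$
and this remains true after any renormalization.

Suppose that $\Delta|_{y=0}=a(x)\p^{-s}+\cdots$ with $a\neq0$. Then $s\geq1$ and $a\in\cR$, by (F1). We claim that $a$ is constant. By Lemma~\ref{lem:liouville} it is enough to show that $a$ is entire. Induction on $j$ gives
\begin{equation}\label{eq:delta}
\p_y^j\Delta|_{y=0}=2^j(\p_x^ja)\,\p^{j-s}+\text{terms of lower order}
\end{equation}
for $j\leq\mu+1$.

If $s\leq\mu+1$, take $j=s$. Since $\Delta$ has negative order for all $y$, we get $\p_x^sa=0$, so $a$ is entire.

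If $s\geq\mu+2$, consider $S=M^{-1}M'$ at $y=0$. It satisfies $-(\p_xS)S^{-1}=M^{-1}\Delta M$. After multiplying $M'$ on the right by a series with constant coefficients, we therefore have $S=1+b\p^{-s}+\cdots$ with $\p_xb=-a$. The operator $T=MSM^{-1}$ begins in the same way. By Lemma~\ref{lem:local}, $b$ is holomorphic at the zeros of $\tau(x,0)$, and it is clearly holomorphic elsewhere. This proves the claim.

The renormalization $L'\mapsto L'-aL'^{-s}$ now increases $s$. Successive renormalizations converge formally, so we may assume that $L'=L$ at $y=0$.

Let $\widehat A\subset\C((z))$ be the ring of series $f(k)$ for which $f(L)$ is a differential operator at $y=0$. It contains $A$ and meets $z\C[[z]]$ only in $0$, so $\widehat A/A$ is finite dimensional. Hence $\widehat A$ is integral over $A$ and lies in its field of fractions. Since $C$ is smooth, $\widehat A=A$. In the same way $\widehat A=A'$. The equality $A=A'$ defines an osculating isomorphism $\varphi$.

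Finally, $M^{-1}M'$ commutes with $\p$, so $\psi'=c(k)\psi$ with $c=1+O(z)$. Thus $\cU'=c\,\cU$, and $\varphi^*\cL'\simeq\cL$. \qed

\begin{exam}\label{ex:mu}
The exponent $\mu+1$ cannot be lowered. For $\mu=1$, take a curve without automorphisms, a general $\xi$, and the data $(C,P,z,\alpha,\xi)$ and $(C,P,-z,\alpha,-\xi)$. Since $\theta$ is even, their $\tau$-functions have the same simple zeros on $y=0$.

For $\mu\geq2$ we use the spectral curves of the elliptic Calogero--Moser system (\cite{K2}), written as in \cite{DP}. Let $\sigma,\zeta,\wp$ be the Weierstrass functions of a lattice, with quasi-periods $\eta(\gamma)$. The quotient of $\C^2$ by $(w,k)\sim(w+\gamma,k-\eta(\gamma))$ is biholomorphic to $(\C^*)^2$. For a general monic polynomial $f$ of degree $\mu$, the equation
$$R(w,k):=f(\p_x)\big(e^{kx}\sigma(x+w)\big)\big|_{x=0}=0$$
defines a smooth curve in this quotient, by Bertini's theorem. This curve has no compact component and has a single end, where $w=-\mu/k+\cdots$. Adding a point $P$, with $z=1/k$, gives a curve $C$.

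The map $w$ to the elliptic curve has degree $\mu$. The form $\sigma(w)\,dk/\p_wR$ has $\mu-1$ zeros at $P$ and $\mu-1$ zeros elsewhere, so $g=\mu$. The quotient of $e^{kx}\sigma(x+w)/\sigma(x)$ by its value at a general $x_0$ therefore has the analytic properties which characterize a Baker--Akhiezer function. Up to a constant, $w_1=-\mu\zeta(x)$. So all zeros of $\tau(x,0)$ have multiplicity $\mu$.

Replacing $f$ by $f+\epsilon$ changes $w(k)$ by $\epsilon\mu k^{-\mu-1}+\cdots$. For the two resulting data,
$$\Delta|_{y=0}=\epsilon\mu\,\wp(x)\,\p^{-\mu-1}+\cdots .$$
Now $\p_y\Delta=[\p^2+u,\Delta]+[u'-u,L']$, and $u'-u$ is twice the coefficient of $\p^{-1}$ in $\Delta$. By induction, \eqref{eq:delta} holds for $j\leq\mu$. Hence $u'\equiv u$ modulo $y^\mu$, so that $\tau$ and $\tau'$ generate the same ideal modulo $y^\mu$. But $\p_y^\mu(u'-u)\neq0$, so the data are not equivalent.
\end{exam}

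\section{Characterization of the theta functions of curves with automorphisms}

Throughout this section $X$ is an irreducible p.p.a.v. of dimension $g>1$, and (b) is any one of (b$_1$), (b$_2$), (b$_3$). We first translate the results of \S3 and \S4 into statements about $X$.

\begin{thm}\label{thm:orbit}
The group $\aut(X)$ acts freely on the set of KP pairs. Two KP pairs lie in the same orbit if and only if they satisfy {\rm(b)} for some $\xi_0,\xi_1$. In that case {\rm(b$_3$)} can be satisfied with $\mu=1$.
\end{thm}

\begin{proof}
Suppose $(U',V')=(\rho U,\rho V)$, and put $\xi_1=\rho\xi_0+\varepsilon_\rho$. By \eqref{eq:transf}, $\theta_1/\theta_0$ is the exponential of a polynomial of degree at most $2$. Since $\Theta$ is reduced and contains no line with direction $U$, the locus $\theta=\p_U\theta=0$ has codimension $2$. So for almost all $\xi_0$ we have $\theta(\xi_0)\neq0$, and the zeros of $\theta_0(x,0)$ are simple. All three conditions then hold, with $\mu=1$.

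Conversely, by Theorem~\ref{thm:shiota} the triples $(U,V,\xi_0)$ and $(U',V',\xi_1)$ come from two data. Their $\tau$-functions differ from $\theta_0$ and $\theta_1$ by exponentials of quadratic forms. Condition (b$_1$) implies (b$_2$) after a translation of $x$. Theorem~\ref{thm:jets} applies under (b$_2$), and Theorem~\ref{thm:line} under (b$_3$). In each case there is an osculating isomorphism, and \eqref{eq:rho} shows that the pairs lie in the same orbit.

Finally, let $\rho$ fix a KP pair, which comes from $(C,P,z,\alpha)$. For any $\xi$, Theorem~\ref{thm:line} and \eqref{eq:transf} show that the data with the points $\xi$ and $\rho\xi+\varepsilon_\rho$ are equivalent. The isomorphism $\varphi$ fixes $P$ and has derivative $1$ there. Since it has finite order, it is the identity. By \eqref{eq:half}, $\rho\xi-\xi$ is a half period for every $\xi$. Hence $\rho=1$.
\end{proof}

\begin{thm}[ramified case]\label{thm:ram}
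Let $n\geq2$ and let $\omega$ be a primitive $n$-th root of $1$. The following conditions are equivalent.
\begin{enumerate}
\item $X$ is the Jacobian of a curve with an automorphism of order $n$ which has a fixed point.
\item There exist a KP pair $(U,V)$ and points $\xi_0,\xi_1$ such that {\rm(b)} holds with $(U',V')=(\omega U,\omega^2V)$.
\end{enumerate}
\end{thm}

\begin{proof}
$1\Rightarrow2$. Replacing the automorphism $\sigma$ by a suitable power, we find a coordinate $z$ at the fixed point with $z\circ\sigma=\omega z$. Then $\sigma_*$ sends the associated KP pair $(U,V)$ to $(\omega U,\omega^2V)$, and Theorem~\ref{thm:orbit} applies.

$2\Rightarrow1$. If $(U,V)$ comes from $(C,P,z,\alpha)$, then $(\omega U,\omega^2V)$ comes from $(C,P,\omega^{-1}z,\alpha)$. As in the previous proof, there is an osculating isomorphism. It is an automorphism of $C$ which fixes $P$ and has derivative $\omega$ there, so its order is $n$.
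\end{proof}

\begin{rem}
Take $n=2$ and $\xi_1=-\xi_0$, so that $\theta_1(x,y)=\theta_0(x,-y)$. Condition (b$_3$) with $\mu=1$ says that the zeros of $\theta(\xi_0+xU)$ are simple and that $\p_V\theta$ vanishes at them. This is condition (B) of \cite[Theorem~1.1]{K4}, read on a single line.
\end{rem}

\begin{rem}
The weight $12(g+1)^2$ in Theorem~\ref{thm:ram} cannot be replaced by $2g+1$. In Example~\ref{ex:kdv}, take $f$ general and $h=\lambda f+1$. Then $\sqrt{h/f}=k(1+O(z^{2g+2}))$, so $\log\tau$ is affine up to weight $2g+1$. With $\xi_1=\xi_0$, the equations of (b$_2$) of weight at most $2g+1$ then hold for every $\omega$, whatever its order.
\end{rem}

The next statement assumes nothing about fixed points. For a cyclic group it contains a single identity, which is the symmetry of \cite{GMPRR} restricted to the first two times of each component.

\begin{thm}[arbitrary actions]\label{thm:group}
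Let $G$ be a finite group with a set of generators $\Sigma$. The following conditions are equivalent.
\begin{enumerate}
\item $X$ is the Jacobian of a curve on which $G$ acts faithfully.
\item There exist pairwise distinct KP pairs $(U_h,V_h)$, $h\in G$, and points $\xi$ and $\xi_s$, $s\in\Sigma$, such that
\begin{enumerate}
\item[a)] if two of these pairs are opposite, then $X$ has a KP pair of the form $(U,0)$, and
\item[b)] for each $s\in\Sigma$ there is a polynomial $q_s$ of degree at most $2$ in the variables $x_h,y_h$ with
$$
\theta\Big(\xi_s+\sum_{h}(x_hU_{sh}+y_hV_{sh})\Big)
=e^{q_s}\,\theta\Big(\xi+\sum_{h}(x_hU_h+y_hV_h)\Big).
$$
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
Note first that $J(C)$ has a KP pair $(U,0)$ exactly when $C$ is hyperelliptic. Indeed, if $V=0$, then every holomorphic differential which vanishes at $P$ vanishes there twice, so $h^0(2P)=2$. Conversely, an odd coordinate at a Weierstrass point of a hyperelliptic curve gives $V=0$.

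$1\Rightarrow2$. Take any KP pair $(U,V)$ and put $(U_h,V_h)=(h_*U,h_*V)$. Since $\aut(X)$ acts freely, these pairs are distinct, and two of them are opposite only if $h_*=-1$ for some $h$. In that case $C$ is hyperelliptic. Condition b) follows from \eqref{eq:transf}.

$2\Rightarrow1$. By Theorem~\ref{thm:shiota}, $X=J(C)$ for some curve $C$. Fix $s\in\Sigma$. Let $\xi_s(c)$ and $\xi(c)$ be the two arguments of $\theta$ in b), where $c=(x_h,y_h)_{h\in G}$. Starting from any $c$, vary only the two variables attached to $h=1$ and apply Theorem~\ref{thm:line}. We obtain $\rho_s\in\aut(X)$ which sends $(U_1,V_1)$ to $(U_s,V_s)$ and for which $\xi_s(c)-\rho_s\xi(c)$ is a half period.

By freeness, $\rho_s$ does not depend on $c$. By continuity, neither does the half period. Differentiating in $c$, we see that $\rho_s$ sends $(U_h,V_h)$ to $(U_{sh},V_{sh})$ for every $h$. By freeness again, $s\mapsto\rho_s$ extends to a homomorphism $G\to\aut(X)$. It is injective because the pairs are distinct.

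If $C$ is hyperelliptic, then $\aut(X)=\aut(C)$. Otherwise a) shows that $-1$ is not in the image, so $G$ embeds in $\aut(X)/\{\pm1\}=\aut(C)$.
\end{proof}

We conclude with the theorem stated in the introduction.

\begin{proof}[Proof of the Characterization Theorem]
$1\Rightarrow2$. If $C$ is hyperelliptic, take a KP pair $(U,0)$ and $\rho=-1$. Otherwise take any KP pair and $\rho=\sigma_*$, where $\sigma$ is a non-trivial automorphism; then $\rho\neq\pm1$. In both cases Theorem~\ref{thm:orbit} shows that $(U',V')=(\rho U,\rho V)$ satisfies a) and b).

$2\Rightarrow1$. By Theorem~\ref{thm:shiota}, $X=J(C)$. If $V=0$, then $C$ is hyperelliptic. Otherwise $(U',V')\neq\pm(U,V)$, so Theorem~\ref{thm:orbit} provides an element of $\aut(X)$ different from $\pm1$. By Torelli's theorem it equals $\pm\sigma_*$ for a non-trivial automorphism $\sigma$ of $C$.
\end{proof}

\end{document}
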